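# Limit shadowing is generic for homeomorphisms of closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed connected topological manifold of dimension at least two. We prove that a generic homeomorphism of $M$ has the limit shadowing property, and that so does a generic volume-preserving homeomorphism. We also prove that a generic volume-preserving homeomorphism does not have s-limit shadowing. This answers a question of Bobok, Činč, Oprocha and Troubetzkoy in the negative.

## 1. Introduction

Throughout, $M$ is a closed connected topological manifold of dimension $m\ge2$, and $\mu$ is a non-atomic Borel probability measure of full support. The symbol $\mathcal G$ denotes either the group $H(M)$ of all homeomorphisms or the group $H(M,\mu)$ of those preserving $\mu$, with the uniform topology. *Generic* means belonging to a residual subset of $\mathcal G$.

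A finite or infinite sequence $(x_k)$ is a *$\delta$-pseudo-orbit* of $f$ if $d(fx_k,x_{k+1})\le\delta$ for all $k$. A sequence $(x_k)_{k\ge0}$ is an *asymptotic pseudo-orbit* if these errors tend to $0$. A point $z$ *$\varepsilon$-shadows* it if $d(f^kz,x_k)\le\varepsilon$ for all $k$, and *asymptotically shadows* it if $d(f^kz,x_k)\to0$.

The map $f$ has *limit shadowing* [ENP] if every asymptotic pseudo-orbit is asymptotically shadowed. It has *s-limit shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\varepsilon$-shadowed, and every asymptotic $\delta$-pseudo-orbit is both $\varepsilon$-shadowed and asymptotically shadowed by a single point.

### Previous results

- Ordinary shadowing is generic in $H(M)$ for smooth $M$ (Pilyugin–Plamenevskaya [PP]), and in both $H(M)$ and $H(M,\mu)$ (Guihéneuf–Lefeuvre [GL]). However, shadowing does not imply limit shadowing, even for transitive maps (Good–Oprocha–Puljiz [GOP]).
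- Limit shadowing is generic for homeomorphisms of the circle ([Pi], see [Ka]).
- For continuous, not necessarily invertible, maps, s-limit shadowing is dense on compact manifolds (Mazur–Oprocha [MO]). It is generic on the circle, with or without preservation of Lebesgue measure (Bobok–Činč–Oprocha–Troubetzkoy [BCOT1]).
- For smooth $M$, a generic element of $H(M)$ does not have s-limit shadowing (Kawaguchi [Ka]). The proof uses small repelling chain components, which conservative maps do not have. Whether s-limit shadowing is generic for volume-preserving homeomorphisms in dimension greater than one is Question B of [BCOT2].

To my knowledge, genericity of limit shadowing was not known for homeomorphisms of any manifold of dimension at least two, in either setting.

### New results

Call $(x_k)_{k\ge0}$ *eventually $\varepsilon$-periodic* if there are $p\ge1$ and $k_0$ such that $d(x_{k+lp},x_k)\le\varepsilon$ for all $k\ge k_0$ and $l\ge0$.

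**Theorem 1.** A generic $f\in H(M)$, and a generic $f\in H(M,\mu)$, has the following properties.

(a) $f$ has limit shadowing.

(b) For every $\varepsilon>0$ there is $\delta>0$ such that every asymptotic $\delta$-pseudo-orbit that is not eventually $\varepsilon$-periodic is both $\varepsilon$-shadowed and asymptotically shadowed by a single point.

The exception in (b) cannot be removed.

**Theorem 2.** A generic $f\in H(M,\mu)$ does not have s-limit shadowing.

The compact internally chain transitive sets are exactly the limit sets of asymptotic pseudo-orbits [HSZ]. So Theorem 1 also shows that, for generic $f$ in either group, these sets are exactly the $\omega$-limit sets of points.

### Method

We follow the key idea of [GOP, Lemma 3.1]. There, a linking condition for interval maps gives covering relations at every scale, and one passes to finer scales as the errors decay. Here we replace covering intervals by continua that run along thin tubes, in the spirit of topological horseshoes [KY] and of the robust crossings in [PP, GL].

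The difficulty is to link a fine scale to a coarse one. We arrange that every growing continuum is caught by a tube. If linking still fails, the pseudo-orbit must stay at the leading tip of a continuum in the tubes. The linear order along the tubes then forces it to be nearly periodic.

## 2. Tools

We use the following classical facts.

- $M$ has a compatible geodesic metric, which we fix. For each $\kappa>0$ there are finitely many disjoint connected open sets of diameter $<\kappa$ with dense union [Bi].
- $M$ has arbitrarily fine finite covers by connected open sets that split into $m+1$ families of pairwise disjoint sets ([Os], after passing to components).
- If a continuum $K$ meets a closed set $N$ and is not contained in it, then each component of $K\cap N$ meets $\partial N$. Each point of $K$ lies in subcontinua of every diameter up to $\operatorname{diam}K$. If $K$ is mapped onto an arc, every subarc is the image of a subcontinuum [Na].
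- A one-sided sequence over a finite alphabet with a bounded number of words of each length is eventually periodic [MH].

Balls $B(x,r)$ are closed, and they are connected. Put $\|u\|=\sup_x d(ux,x)$. For $W$ open, $\mathcal G(W)$ consists of the elements of $\mathcal G$ with compact support in $W$.

When $\mathcal G=H(M,\mu)$, *chart* always means a chart in which $\mu$ is a constant multiple of Lebesgue measure. Such charts cover $M$, by the Oxtoby–Ulam theorem [OU]: a finite non-atomic measure of full support on a cube, vanishing on the boundary, is homeomorphic to a multiple of Lebesgue measure. Elements of $\mathcal G$ send charts to charts.

A *flat disc* is the image under a chart of a compact coordinate $(m-1)$-cube. A *flat arc* is the image of $[0,1]\times\{0\}$, with its order. Its first, middle and last *thirds* correspond to $(0,\frac13)$, $(\frac13,\frac23)$ and $(\frac23,1)$.

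For a smooth compactly supported function $H$ in a chart, put
$$X^{ij}_H=(\partial_iH)\,\partial_j-(\partial_jH)\,\partial_i .$$
This field is divergence-free and has $H$ as a first integral. Its flow lies in $\mathcal G$.

**Lemma 1.** Let $W$ be open and connected.

(a) Every injection of a finite subset of $W$ into $W$ extends to an element of $\mathcal G(W)$.

(b) Let $D\subset W$ be a flat disc and $p\in W$. There are $s_n\in\mathcal G(W)$ converging uniformly to a map $s$ with $s(D)=\{p\}$, such that $s$-preimages of closed nowhere dense sets are nowhere dense.

*Proof.* (a) The flows of $X^{ij}_{\chi x_i}$, with $\chi$ a cutoff function, show that the orbits of $\mathcal G(W)$ in $W$ are open. So the action is transitive. Since $W$ minus a finite set is connected, we can move the points one at a time.

(b) Take coordinates in which $D\subset\{x_m=0\}$ is centred at $0$. Let $W_0$ be a small open box around $D$, and let $\chi$ be supported in $W_0$ and equal to $1$ near $D$. The time-$\log2$ map $u_1$ of $\sum_{i<m}X^{im}_{\chi x_ix_m}$ sends $D$ to $D/2$. Put $u_n(x)=2^{1-n}u_1(2^{n-1}x)$ and $s_n=u_n\cdots u_1$.

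These maps converge uniformly to a map $s$ with $s(D)=\{0\}$. Since $s$ preserves Lebesgue measure, $s^{-1}(0)$ is nowhere dense. Off this set, $s$ coincides locally with some $s_n$, which gives the assertion about preimages. Finally, move $0$ to $p$ by (a). ∎

The next lemma is what catches growing continua.

**Lemma 2.** Let $X\subset W$, with $X$ compact and $W$ open, and let $\varepsilon>0$. There is $\eta_0>0$ with the following property. For every $\kappa>0$ there are $\psi\in\mathcal G(W)$ with $\|\psi\|<\varepsilon$, and finitely many disjoint flat discs in $W$ of diameter $<\kappa$, each coloured black or white, such that every continuum $K\subset X$ with
$$\operatorname{diam}K\ge\kappa,\qquad \operatorname{diam}\psi K\le\eta_0 \tag{1}$$
meets a disc of each colour.

*Proof.* Choose charts $\theta_j:(-3,3)^m\to W$, $1\le j\le k$, such that the sets $\theta_j((-1,1)^m)$ cover $X$. We use the maximum norm in coordinates. Let $\chi$ be a cutoff function equal to $1$ near $[-\frac52,\frac52]^m$, and put $H_i=\chi x_i$.

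Given $0<\alpha_j<\frac14$ and $n_j$, let $S_i$ be the time-one map, in the chart $\theta_j$, of the divergence-free field $\alpha_j\sin(n_jH_i)X^{i,i+1}_{H_i}$. Put $\psi_j=S_1\cdots S_{m-1}$. On $[-2,2]^m$,
$$\psi_j(x)=\bigl(x_1,\ x_2+\alpha_j\sin n_jx_1,\ \dots,\ x_m+\alpha_j\sin n_jx_{m-1}\bigr). \tag{2}$$
We have $\|\psi_j\|\le\varepsilon_j$, where $\varepsilon_j$ is independent of $n_j$ and tends to $0$ with $\alpha_j$.

Choose $\alpha_1,\dots,\alpha_k,\eta_0$ successively so small that $\sum\varepsilon_i<\varepsilon$ and, for each $j$:

- the $(\sum\varepsilon_i)$-neighbourhood of $\theta_j([-1,1]^m)$ lies in $\theta_j([-2,2]^m)$;
- subsets of $\theta_j([-\frac52,\frac52]^m)$ of diameter at most $\eta_0+2\sum_{i>j}\varepsilon_i$ have coordinate diameter at most $\alpha_j$.

We take $\psi=\psi_k\cdots\psi_1$. We may assume that $\kappa$ is smaller than a Lebesgue number of the cover. Passing to subcontinua, it then suffices to treat continua $K$ lying in some $\theta_j([-1,1]^m)$. We choose $n_j$, and the discs needed for the $j$th chart, by induction on $j$.

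The discs already chosen are disjoint and have diameter $<\kappa$. So there is $\sigma>0$ such that every continuum of diameter $\ge\kappa$ has a point at distance $\ge\sigma$ from all of them. Put $\varphi=(\psi_{j-1}\cdots\psi_1)^{-1}\theta_j$. Choose $\ell\le\alpha_j/4$ such that cubes of radius $3\ell$ in $[-\frac52,\frac52]^m$ have $\varphi$-images of diameter $<\min(\sigma,\kappa)$. Take $n_j>2\pi/\ell$.

For each $v\in\frac\ell4\mathbb Z^m$ within $\ell$ of $[-2,2]^m$, take one black and one white disc of the form
$$\varphi\{x:\ |x_i-v_i|\le2\ell\ \ (i<m),\ \ x_m=e\},\qquad |e-v_m|<\ell/8 .$$
Use distinct heights $e$ for all these discs, and discard those that meet a disc from an earlier stage.

Let $K\subset\theta_j([-1,1]^m)$ satisfy (1). Then $\varphi^{-1}K\subset[-2,2]^m$. Pick $\varphi(c)\in K$ at distance $\ge\sigma$ from the earlier discs. There is a continuum $L\subset\varphi^{-1}K$ in the cube $c+[-\ell,\ell]^m$ joining $c$ to the boundary of that cube.

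By (1) and the choice of constants, the image of $L$ under (2) has diameter at most $\alpha_j$. Also $\operatorname{diam}L\le\alpha_j/2$. Hence $\sin n_jx_i$ oscillates by at most $3/2$ on $L$, for each $i<m$. The interval $x_i(L)$ therefore has length less than $2\pi/n_j<\ell$. So $L$ reaches the top or bottom of the cube, and $x_m(L)$ has length at least $\ell$.

Consequently $L$ meets both discs belonging to some $v$ within $\ell$ of $c$. These discs lie within $3\ell$ of $c$ in coordinates, so they were not discarded. ∎

**Lemma 3.** Let $\rho>0$. For all sufficiently small $\kappa>0$ there are:

- finitely many disjoint connected open sets, called *cells*, of diameter $<\kappa$ and with dense union $V$;
- finitely many disjoint flat arcs $\tau_a$, with union $\tau$;
- open sets $U_a\supset\tau_a$ of diameter $<\rho$;
- a finite set $Y\subset\tau\cap V$ containing no endpoint of an arc;

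such that:

1. each $U_a$ is invariant under $\mathcal G(V)$;
2. every ball of radius $101\kappa$ lies in some $U_a$;
3. each third of $\tau_a$ has diameter $>10\kappa$ and meets every cell that meets $U_a$;
4. every subarc of $\tau$ of diameter $\ge\kappa$ meets $Y$.

*Proof.* Cover $M$ by connected open sets $W_a$ of diameter $<\rho/(10m)$, split into $m+1$ families of disjoint sets. Take $\kappa<\rho/4$ so small that every ball of radius $101\kappa$ lies in some $W_a$, and every $W_a$ has diameter $>12\kappa$. Choose the cells. Choose disjoint finite sets $P_a\subset W_a$ such that $P_a$ meets every cell that meets $W_a$.

We first build disjoint arcs through the sets $P_a$, treating one family at a time. For each $W_a$ in the current family, take a short flat arc in $W_a$ that misses the earlier arcs. Apply to all the arcs an element of $\mathcal G(W_a)$ that fixes the sets $P_b$ already treated and moves the new arc through $P_a$. The final arcs have diameter less than $(2m+1)\rho/(10m)<\rho/2$. Let $O_a$ be disjoint connected open neighbourhoods of them, of diameter $<\rho/2$.

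Let $U_a$ be the complement of the union of the closures of the cells that miss $O_a$. Then $U_a\supset O_a\cup W_a$ and $\operatorname{diam}U_a<\rho$, and properties 1 and 2 hold. Every cell meeting $U_a$ meets $O_a$. So Lemma 1(a), applied to a short flat arc in $O_a$, gives a flat arc $\tau_a\subset O_a$ with property 3.

Finally, choose a finite set $Y$ of non-endpoints meeting every subarc of diameter $\ge\kappa/2$. Move $\tau$ and $Y$ by a very small element of $\mathcal G$ that takes $Y$ into $V$. ∎

## 3. Track systems

An **$\varepsilon$-track system** for $g\in\mathcal G$ consists of the following data:

- numbers $0<\delta<\kappa<\rho/100$ and $\eta=10\rho<\varepsilon/2$, and $\tau_a,U_a,Y$ as in Lemma 3;
- disjoint compact neighbourhoods $N_a\subset U_a$ of the arcs $\tau_a$, with union $N$, and retractions $\pi:N_a\to\tau_a$;
- a subdivision of $\tau$ by finitely many *vertices* into closed *edges* $J$, such that each $N_J=\pi^{-1}J$ has diameter $<\kappa$;
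- an open set $Z$ with $\tau\subset Z\subset N$;
- a factorization $g=hF$, where $h\in\mathcal G(\operatorname{int}N)$ preserves each $N_a$.

In particular $d(\pi z,z)<\kappa$ on $N$. A *fibre* is a set $\pi^{-1}(x)$. Define open sets
$$Z_b=\{z\in Z:\pi z\text{ is in the first third of }\tau_b\},\qquad E=\bigcup_b\{z\in Z_b:B(z,100\kappa)\subset U_b\}.$$
The data must satisfy the following conditions.

- **(H1)** $B(z,\delta)\subset N_a$ for every $z\in N_a\cap\operatorname{supp}h$.
- **(H2)** $\pi h$ maps $Z\cap N_a$ to the terminal point of $\tau_a$.
- **(H3)** For $z\in N$, either $\pi hz\ge\pi z$ or $d(hz,z)<\kappa$.
- **(F1)** Each $F(N_J)$ has diameter $<\kappa$, and $F$ maps the fibres over vertices into $M\setminus N$.
- **(F2)** If $F(N_J)$ meets $N$, then $F$ maps some fibre over $J$ into $Z$, and $\pi(F(N_J)\cap N)$ lies in a subarc $\beta(J)$ of $\tau$ of diameter $<\kappa$.
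- **(F3)** For each $x\in U_a$ there are an index $b$ and an edge $J$ in the last third of $\tau_a$ such that $B(gx,\delta)\subset U_b$ and $F$ maps some fibre over $J$ into $Z_b$.
- **(F4)** $F(\pi^{-1}Y)\subset E$.
- **(F5)** If $K$ is a continuum of diameter $\le\eta$, then every subcontinuum of $FK$ of diameter $\ge5\kappa$ meets both $E$ and $M\setminus N$.

**Proposition 4.** For every $\varepsilon>0$, the elements of $\mathcal G$ having an $\varepsilon$-track system contain an open dense set.

*Proof.* Fix $g_0\in\mathcal G$. We construct a nonempty open set of such maps, all within a distance of $g_0$ that tends to $0$ with $\varepsilon$. This suffices, since a track system for a smaller $\varepsilon$ is also one for a larger $\varepsilon$.

*Step 1: catching continua.* Take $\eta_0$ from Lemma 2 with $X=W=M$. Choose $\eta<\varepsilon/2$ such that $g_0$ maps sets of diameter $\le2\eta$ to sets of diameter $\le\eta_0$. Put $\rho=\eta/10$, and apply Lemma 3 with a small $\kappa<\rho/100$. For this $\kappa$, take $\psi$ and the discs from Lemma 2.

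Apply Lemma 1(b) in neighbourhoods of the discs that have disjoint closures and diameter $<\kappa$. We obtain $s=\lim s_n$, with $\|s_n\|<\kappa$, collapsing the discs to distinct *black* and *white points* of $V\setminus\tau$. Put $\Phi=s\psi^{-1}g_0$. Preimages under $\Phi$ of closed nowhere dense sets are nowhere dense.

*Step 2: placing finitely many points.* For each pair $(a,b)$ with $\Phi(U_a)\cap U_b\ne\emptyset$, choose $p_{ab}\in U_a\cap V$ with $\Phi p_{ab}\in U_b\cap V$. For each $y\in Y$, choose $p_y$ in the cell of $y$ with $\Phi p_y\in V$. We can make all these images distinct from each other and from the black and white points. By Lemma 3(3), choose distinct points $x_{ab}\notin Y$, with $x_{ab}$ in the last third of $\tau_a$ and in the cell of $p_{ab}$.

Call a point $e$ in the first third of $\tau_b$ an *entrance* if $B(e,100\kappa)\subset U_b$. By Lemma 3(2) and (3), each cell contains infinitely many entrances. Lemma 1(a), applied in each cell, gives $w,w'\in\mathcal G(V)$ such that:

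- $wx_{ab}=p_{ab}$, and $wy=p_y$ for $y\in Y$;
- $w'$ sends $\Phi p_{ab}$ into the first third of $\tau_b$, sends the points $\Phi p_y$ and the black points to entrances, and fixes the white points.

Put $F_1=w'\Phi w$. By Lemma 3(1),
$$x_{ab}\text{ is defined whenever }F_1(U_a)\cap U_b\ne\emptyset. \tag{3}$$
Call the points $x_{ab}$ and the points of $Y$ *marked*.

*Step 3: edges.* Choose $\zeta<\kappa/4$ with $0<3\zeta<\operatorname{dist}(\tau_a,M\setminus U_a)$ for all $a$. Choose $\nu\in(0,\kappa)$ such that each subset of $\tau$ of diameter $<\nu$ lies in a subarc of diameter $<\kappa$.

Subdivide $\tau$ into edges with $\operatorname{diam}J<\kappa/2$ and $\operatorname{diam}F_1J<\nu/2$. Do this so that no marked point is a vertex and the edge containing $x_{ab}$ lies in the last third of $\tau_a$.

The set $F_1^{-1}\tau$ is nowhere dense. So there is an arbitrarily small $q_0\in\mathcal G$, fixing the marked points, such that $F_2=F_1q_0$ maps no vertex into $\tau$. Take it so that $\|q_0\|<\kappa/2$, $d(F_2,F_1)<\zeta$ and $\operatorname{diam}F_2J<\nu/2$ for all $J$. For each edge $J$ with $F_2J\cap\tau\ne\emptyset$, also mark one point of $J\cap F_2^{-1}\tau$.

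*Step 4: tubes.* In a chart where $\tau_a=[0,1]\times\{0\}$, put
$$N_a=[-r,1+r]\times[-r,r]^{m-1}$$
for a small $r>0$, and let $\pi$ be the Euclidean nearest-point projection to $\tau_a$. Let $H=\chi(x_1)\phi(x_2)\omega(x_3,\dots,x_m)$ be smooth and supported in $\operatorname{int}N_a$, where

- $0\le\chi,\omega\le1$, $\chi=1$ on $[-r/2,1+r/2]$, and $\omega(0)=1$ (omit $\omega$ if $m=2$);
- $\phi(0)=0$, $\phi'(0)=1$, and $\phi'\ge-r$.

Let $h$ be the time-two map of $X^{21}_H$ in each $N_a$. Everywhere $\dot x_1\ge-r$, which gives (H3) for small $r$. The axis is invariant, and on it $\dot x_1=\chi(x_1)$. Hence
$$Z=\{z\in\operatorname{int}N:x_1(hz)>1\}$$
is an open neighbourhood of $\tau$, and (H2) holds. All entrances belong to $E$.

The fibres over marked points are flat discs. By Lemma 1(b), there is $q\in\mathcal G$ squeezing each of them so close to its marked point that $F_2q$ maps

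- every such fibre into $Z$;
- the fibre over $x_{ab}$ into $Z_b$;
- the fibres over $Y$ into $E$.

We can take $q$ supported in balls about the marked points whose radii tend to $0$ with $r$.

*Step 5: verification.* Put
$$F=w's_n\psi^{-1}g_0\,w\,q_0\,q\,v,\qquad g=hF .$$
Here we fix $r$ small, then $n$ large, and then let $v$ range over a small open neighbourhood of the identity in $\mathcal G$. Choose $\delta<\zeta$ satisfying (H1).

The three inclusions in Step 4 persist for $F$, so (F4) holds. With these choices $F$ is as close to $F_2$ as we wish, and the sets $N_J$ and the fibres are as close as we wish to the corresponding edges and points. So (F1) and (F2) follow from Step 3.

For (F3), we may assume that $d(F,F_1)<2\zeta$ and that $N_b$ lies within $\zeta$ of $\tau_b$. Let $x\in U_a$. If $Fx\in N_b$, then $gx\in N_b$, so $U_b$ contains both $F_1x$ and $B(gx,\delta)$. If $Fx\notin N$, then $gx=Fx$, and Lemma 3(2) gives an index $b$ with the same property. By (3), we can use the edge containing $x_{ab}$.

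For (F5), let $\operatorname{diam}K\le\eta$ and let $L\subset FK$ be a continuum of diameter $\ge5\kappa$. Put $L_0=(w's_n)^{-1}L$, so that $\operatorname{diam}L_0\ge\kappa$. The set $wq_0qvK$ has diameter at most $\eta+4\kappa\le2\eta$, so $\operatorname{diam}\psi L_0\le\eta_0$. Hence $L_0$ meets a disc of each colour. For $r$ small and $n$ large, $w's_n$ maps the black discs into $E$ and the white discs into $M\setminus N$. This proves (F5).

The maps $g$ so obtained form an open set, and every factor of $g$ other than $g_0$ is $\varepsilon$-close to the identity. ∎

## 4. Linking, and the proof of Theorem 1

Fix $g$ with an $\varepsilon$-track system. We say that a continuum $K\subset N_a$ is **linked** to a point $y$ if one of the following holds:

- **(I)** $y\in U_a$, and $\pi K$ contains the last third of $\tau_a$;
- **(II)** $\operatorname{diam}K\ge5\kappa$, and $\pi K$ contains an edge $J$ with $y\in N_J$.

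In either case $K\subset B(y,\rho)$.

Let $L$ be a continuum not contained in $N$, and let $z\in L\cap N_b$. The component $L'$ of $L\cap N_b$ containing $z$ meets $\partial N_b$, where $h$ is the identity. So $hL'$ is a continuum in $N_b\cap hL$ that contains $hz$ and a point of $L'$. We call it the **drag** of $L$ at $z$.

If moreover $\operatorname{diam}L\le5\kappa$ and $z\in Z_b$, then
$$\text{the projection of the drag contains the last third of }\tau_b. \tag{4}$$
Indeed, $\pi L'$ meets the first third and has diameter at most $7\kappa$, so it misses the last third by Lemma 3(3). The projection of the drag joins a point of $\pi L'$ to the terminal point, by (H2).

Call a continuum $K$ of diameter $\le\eta$ **large** if either $\operatorname{diam}FK\ge5\kappa$, or $K\subset N$ and $\operatorname{diam}K\ge5\kappa$.

**Lemma 5.** Let $K$ be large and $x\in K$. There is a continuum $L\subset FK$ containing $Fx$, of diameter $\le5\kappa$, that meets $E$ and $M\setminus N$. Moreover, $gK$ contains a continuum linked to every point of $B(Fx,90\kappa)$.

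*Proof.* If $\operatorname{diam}FK\ge5\kappa$, take $L$ of diameter exactly $5\kappa$ and use (F5). Otherwise $K\subset N$ and $\operatorname{diam}\pi K\ge3\kappa$, so $\pi K$ contains a vertex and a point of $Y$. Take $L=FK$ and use (F1) and (F4). The last assertion follows from (4), applied at a point of $L\cap E$. ∎

A *step* is a pair $(y,y^+)$ with $d(gy,y^+)\le\delta$. It is **fast** if $d(Fy,y^+)\ge50\kappa$.

**Lemma 6.** Let $(y,y^+)$ be a fast step. Then, for some $b$, we have $Fy\in N_b$ and $B(gy,\delta)\subset N_b$. If $y\in N_J$ and $y^+\in N_{J^+}$, then $\beta(J)$ and $J^+$ lie in $\tau_b$, and $J^+$ lies strictly after $\beta(J)$.

*Proof.* The map $h$ moves $Fy$ by at least $49\kappa$. So the first assertion follows from (H1), and $\pi gy\ge\pi Fy$ by (H3).

The connected set $J^+\cup\pi B(gy,\delta)$ lies within $3\kappa$ of $y^+$, while $\beta(J)$ lies within $2\kappa$ of $Fy$. These two subarcs are therefore disjoint. The first contains $\pi gy$ and the second contains $\pi Fy$, which determines their order. ∎

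**Lemma 7.** If $K$ is linked to $y$ and $(y,y^+)$ is a step, then $gK$ contains a continuum linked to $y^+$.

*Proof.* For an edge $J\subset\pi K$, let $K_J$ be a subcontinuum of $K$ projecting onto $J$. It meets every fibre over $J$. By (F1), $FK_J$ has diameter $<\kappa$ and is not contained in $N$.

In case (I), take $b$ and $J$ from (F3) with $x=y$. Then $FK_J$ meets $Z_b$ and $y^+\in U_b$. So (4) gives a link of type (I).

In case (II), $K$ is large. If the step is not fast, apply Lemma 5 to a point $x\in K\cap N_J$, noting that $d(Fx,y^+)<51\kappa$.

If the step is fast, take $b$ and $J^+$ as in Lemma 6. By (F2), $FK_J$ contains a point of $Z\cap N_b$. The projection of the drag at this point joins $\beta(J)$ to the terminal point of $\tau_b$, so it contains $J^+$. The drag meets both $FK_J$ and $N_{J^+}$, so its diameter is at least $48\kappa$. This is a link of type (II). ∎

We now change scale. We use sequences $(y_i)_{i\le0}$, for which "asymptotic" and "eventually" refer to $i\to-\infty$.

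**Proposition 8.** Let $(y_i)_{i\le0}$ be an asymptotic $\delta$-pseudo-orbit of $g$ that is not eventually $\varepsilon$-periodic. For every $\gamma\in(0,\delta)$ there is a $\gamma$-pseudo-orbit $(y_i')_{i\le0}$ such that $d(y_i',y_i)\le\varepsilon$ for all $i$, and $y_i'=y_i$ eventually.

*Proof.* Suppose that there is no such sequence. Choose $i_0\le0$ such that $d(gy_{i-1},y_i)\le\gamma/2$ for all $i\le i_0$. For $i\le i_0$, let $R_i$ be the set of endpoints $u_i$ of those $\gamma$-pseudo-orbits $(u_k)_{k\le i}$ that stay within $\varepsilon$ of $(y_k)$ and eventually equal it. Then $y_i\in R_i$. For $i<i_0$,
$$x\in R_i\ \Longrightarrow\ B(gx,\gamma)\cap B(y_{i+1},\varepsilon)\subset R_{i+1}. \tag{5}$$

We also have:
$$\text{no continuum in }R_i\text{ is linked to }y_i. \tag{6}$$
Otherwise Lemma 7 gives continua $K_i\subset R_i$ and $K_{k+1}\subset gK_k$, with $K_k$ linked to $y_k$ for $i\le k\le0$. Pulling back a point of $K_0$ gives a point of $R_i$ whose orbit stays within $\rho$ of $y_i,\dots,y_0$. This produces the sequence we assumed not to exist.

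We will show that $(y_i)$ is eventually $\varepsilon$-periodic, a contradiction.

*Case 1: there is $i_1\le i_0$ such that, for $i<i_1$, no large continuum in $R_i$ contains $y_i$.*

Fix $j<i_1$. Put $S_j=\{y_j\}$, and let $S_{k+1}$ be the closed $\gamma$-neighbourhood of $gS_k$. We claim that for $j\le k\le i_1$, the continuum $S_k$ contains $y_k$, lies in $R_k$, and has diameter $\le\eta$. Indeed, if this holds for some $k<i_1$, then $S_k$ is not large. So
$$\operatorname{diam}S_{k+1}\le5\kappa+2\rho+2\gamma\le\eta,$$
and (5) continues the induction. Thus every $\gamma$-pseudo-orbit starting at $y_j$ stays within $\eta$ of $(y_k)$ until time $i_1$.

Choose times $i_1>j_1>j_2>\cdots$ such that the points $y_{j_n}$ are pairwise within $\gamma/2$. Let $(c_k)_{k\ge0}$ be the periodic repetition of $y_{j_2},\dots,y_{j_1-1}$, with period $p=j_1-j_2$. For every $n$, the sequence $y_{j_n-1},c_0,c_1,\dots$ is a $\gamma$-pseudo-orbit. Hence $d(y_{j_n+k},c_k)\le\eta$ whenever $j_n+k\le i_1$. It follows that $d(y_{i-lp},y_i)\le2\eta<\varepsilon$ for all $i\le i_1$ and $l\ge0$.

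*Case 2: for arbitrarily negative $i$, some large continuum $K\subset R_i$ contains $y_i$.*

Take such an $i<i_0$. The step $(y_i,y_{i+1})$ is fast, since otherwise Lemma 5 and (5) would contradict (6). Take $L$ from Lemma 5 with $x=y_i$, and form the union of its drag at $Fy_i$ with $B(gy_i,\gamma)$. By Lemma 6 this is a continuum in some $N_b$. It contains $y_{i+1}$, has diameter at least $45\kappa$, and lies in $R_{i+1}$ by (5). In particular it is large, so we can repeat the argument.

We conclude that all steps $(y_i,y_{i+1})$ with $i<i_0$ are fast, and that for every $i\le i_0$,
$$R_i\cap N\text{ contains a continuum of diameter}\ge5\kappa\text{ containing }B(gy_{i-1},\gamma). \tag{7}$$
Choose edges $J_i$ with $y_i\in N_{J_i}$, for $i\le i_0$.

**Claim.** If $J_j=J_{j'}$ and $d(y_j,y_{j'})\le\gamma/2$, then $J_{j+k}=J_{j'+k}$ for all $k\ge0$ with $\max(j,j')+k\le i_0$.

Suppose that the first difference occurs at $k=n\ge1$. By Lemma 6, the edges $J_{j+n}$ and $J_{j'+n}$ lie in the same arc, both after $\beta(J_{j+n-1})$. Exchanging $j$ and $j'$ if necessary, assume that $J_{j+n}$ comes first.

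For $0\le k\le n$ we construct continua
$$K_k\subset R_{j+k}\cap N,\qquad y_{j'+k}\in K_k,\qquad\operatorname{diam}K_k\ge5\kappa .$$
For $K_0$ use (7) with $i=j$, noting that $y_{j'}\in B(gy_{j-1},\gamma)$.

Given $K_k$ with $k<n$, put $J=J_{j+k}=J_{j'+k}$. Since $K_k\not\subset N_J$, the component of $K_k\cap N_J$ containing $y_{j'+k}$ meets a fibre over a vertex. By (F1), its image $L$ under $F$ has diameter $<\kappa$ and is not contained in $N$. Let $K_{k+1}$ be the union of the drag of $L$ at $Fy_{j'+k}$ with $B(gy_{j'+k},\gamma)$.

This continuum contains $y_{j'+k+1}$ and a point of $L$. So it has diameter at least $49\kappa$, and its projection meets $\beta(J)$. By Lemma 6, $K_{k+1}$ and $y_{j+k+1}$ both lie in the tube containing $\beta(J)$. Therefore (5) gives $K_{k+1}\subset R_{j+k+1}$, which completes the construction.

Now $\pi K_n$ meets both $\beta(J_{j+n-1})$ and $J_{j'+n}$, so it contains the intermediate edge $J_{j+n}$. Hence $K_n$ is linked to $y_{j+n}$, contrary to (6). This proves the Claim.

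Partition $M$ into finitely many sets of diameter $\le\gamma/2$. By the Claim, a word $J_j\cdots J_{j+n}$ is determined by its length, by $J_j$, and by the set containing $y_j$. So $(J_i)_{i\le i_0}$ has a bounded number of words of each length, and is eventually periodic. Since $\operatorname{diam}N_J<\varepsilon$, the sequence $(y_i)$ is eventually $\varepsilon$-periodic. ∎

**Proof of Theorem 1.** Inversion is a homeomorphism of $\mathcal G$. By Proposition 4, for generic $f$ the map $g=f^{-1}$ therefore has an $\varepsilon$-track system for every $\varepsilon>0$. The substitution $y_{-k}=x_k$ turns pseudo-orbits of $f$ into pseudo-orbits of $g$, with errors controlled by uniform continuity.

(b) Let $\delta_n$, $n\ge1$, be the constant $\delta$ of a $2^{-n}\varepsilon$-track system. We may assume that $\delta_n$ decreases strictly to $0$. Let $\xi^1$ be an asymptotic $\delta_1$-pseudo-orbit of $g$, indexed by $i\le0$, that is not eventually $\varepsilon$-periodic.

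Proposition 8 gives, inductively, $\delta_{n+1}$-pseudo-orbits $\xi^{n+1}$ that are uniformly within $2^{-n}\varepsilon$ of $\xi^n$ and eventually equal to $\xi^1$. They converge uniformly to a true orbit within $\varepsilon$ of $\xi^1$. This orbit is asymptotic to $\xi^1$, being a uniform limit of sequences eventually equal to $\xi^1$.

(a) Let $(x_k)$ be an asymptotic pseudo-orbit of $f$. If for some $\varepsilon$ it is not eventually $\varepsilon$-periodic, apply (b) to a tail and pull the shadowing point back to time $0$.

Otherwise let $z$ be a limit point of $(x_{n!})$. For each $k$, the point $f^kz$ is a limit point of $(x_{n!+k})_n$. Given $\varepsilon$, take $p$ and $k_0$ from the definition of eventual $\varepsilon$-periodicity. Since $p$ divides $n!$ for large $n$, we get $d(f^kz,x_k)\le\varepsilon$ for all $k\ge k_0$. So $z$ asymptotically shadows $(x_k)$. ∎

## 5. Proof of Theorem 2

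The argument works for both choices of $\mathcal G$. It produces a robust, higher-dimensional form of the obstruction in the circle example of [GOP, §4], which is credited there to Barwell, Good and Oprocha.

### Saddles

A *block* consists of a box $C=[-3,3]\times[-1,1]^{m-1}$ in a chart, with first coordinate $t$, together with numbers $0<t_0<t_1<1$ and an integer $p\ge1$. Put
$$Q=\{x\in C:|t(x)|\le t_1\},\qquad C_+=\{x\in C:t(x)\ge t_0\}.$$
A continuous map $G:Q\to\operatorname{int}C$ is a *saddle* if $t\circ G>2$ on $Q\cap\{t\ge t_0\}$ and $t\circ G<-2$ on $Q\cap\{t\le-t_0\}$.

The block defines the open set
$$\mathcal O=\{g\in\mathcal G:\ g^p|_Q\text{ is a saddle, and } g^rQ\cap C=\emptyset\text{ for }0<r<p\}.$$
For $g\in\mathcal O$ and $u\in\mathcal G(\operatorname{int}C)$, we have $(ug)^p=ug^p$ on $Q$.

**Lemma 9.** (a) Every saddle has a full orbit in $Q$.

(b) Let $x$ be a periodic point of $g$ with least period $p$. Then $g$ can be approximated by elements of sets $\mathcal O$ whose blocks have this $p$ and lie arbitrarily near $x$.

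(c) The union of all the sets $\mathcal O$ is dense in $\mathcal G$.

*Proof.* (a) If a continuum in $Q$ joins the faces $t=\pm t_1$, its image contains another such continuum. By compactness, some forward orbit stays in $Q$. Its $\omega$-limit set contains a full orbit.

(b) Take a small connected open $W\ni x$ with $g^rW\cap W=\emptyset$ for $0<r<p$, and a box $C\subset W$ centred at $x$. By Lemma 1(b), there is $s\in\mathcal G(W)$ such that $g^ps$ maps the disc $\{t=0\}$ into $\operatorname{int}C$. For small $t_1$ it maps $Q$ into $\operatorname{int}C$.

The images of the faces $t=\pm t_1$ are disjoint flat discs. By Lemma 1, some $u\in\mathcal G(\operatorname{int}C)$ moves them into $\{t>2\}$ and $\{t<-2\}$ respectively. Then $ugs\in\mathcal O$ if $t_0$ is close enough to $t_1$.

(c) Take a small open ball around a recurrent point, and use Lemma 1(a) to move the first return of that point back to the point itself. This creates a periodic point. Now apply (b). ∎

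### Traps

Fix a block and a saddle $G$. For $\sigma\ge0$, a *$\sigma$-escape* from $x\in C$ is a $\sigma$-pseudo-orbit $x=x_0,\dots,x_n$ of $G$, with $n\ge0$, such that $x_0,\dots,x_{n-1}\in Q$ and $x_n\in C_+$.

A *$\delta$-trap* for $g\in\mathcal O$ is an open set $O\subset Q$ such that, with $G=g^p|_Q$:

- **(T1)** there is no $0$-escape from any point of $O$;
- **(T2)** some backward $G$-orbit $(x_i)_{i\le0}$ in $Q$ has $x_0\in O$ and visits a compact subset of $O$ infinitely often;
- **(T3)** there is a $\delta$-escape from a point within $\delta$ of $x_0$.

**Lemma 10.** If $g\in\mathcal O$ has a $\delta$-trap for every $\delta>0$, then $g^{-1}$ does not have s-limit shadowing.

*Proof.* Put $t_2=(t_0+t_1)/2$. Choose $\varepsilon$ such that the closed $2\varepsilon$-neighbourhood of $GQ$ lies in $C$, and such that $t$ differs by at most $t_1-t_2$ at points of $C$ within $\varepsilon$ of each other.

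Take a $\delta$-trap with $\delta\le\varepsilon$. Follow $(x_i)_{i<0}$ by the escape in (T3), stopped at its first point in $C_+$. If this point has $t<t_2$, append its image under $G$. The result is a $\delta$-pseudo-orbit of $G$ with finitely many nonzero errors, and all its points are within $\delta$ of $GQ$. By the saddle inequalities, its last point has $t\ge t_2$ and all the others have $|t|\le t_2$.

Any $g^p$-orbit within $\varepsilon$ of this sequence lies in $Q$ until its last point, which is in $C_+$. If the orbit is also asymptotic to the sequence as $i\to-\infty$, it visits $O$ by (T2). This contradicts (T1).

Insert the intermediate $g$-iterates and reverse time. As $\delta\to0$, we obtain asymptotic pseudo-orbits of $g^{-1}$ with arbitrarily small errors that no single point both $\varepsilon$-shadows and asymptotically shadows. ∎

**Lemma 11.** For each $\delta>0$, the maps having a $\delta$-trap contain an open dense subset of $\mathcal O$.

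*Proof.* Let $g\in\mathcal O$ and $G=g^p|_Q$.

*Step 1: a limiting map.* Apply Lemma 2 with $W=\operatorname{int}C$, with $X\subset W$ a compact neighbourhood of $GQ$, and with $\varepsilon$ small. Choose $\eta<\min(\varepsilon,\delta/10)$ such that:

- $G$ maps sets of diameter $\le\eta$ to sets of diameter $\le\eta_0$;
- points of $C$ within $\eta$ of $\{|t|\le t_0\}$ have $|t|<t_1$.

Take $\psi$ and the discs for $\kappa=\eta/4$. By Lemma 1(b), collapse the discs to a finite set $P$ by a map $s=\lim s_n$, where $s_n\in\mathcal G(W)$ and $\|s_n\|<\kappa$. Put $G_*=s\psi^{-1}G$. For small $\varepsilon$ this is a saddle, and $\psi^{-1}GQ\subset X$. By Lemma 2, for every continuum $K\subset Q$,
$$\operatorname{diam}K\le\eta,\quad\operatorname{diam}G_*K\ge3\kappa\quad\Longrightarrow\quad G_*K\cap P\ne\emptyset. \tag{8}$$

Let $A\subset C$ be the set of points having a $\sigma$-escape for $G_*$ for every $\sigma>0$. By continuity, each compact subset of $C\setminus A$ has a neighbourhood in $C$ from which, for some $\sigma>0$, there is no $\sigma$-escape. It follows that $A$ is closed, and that
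$$x\in A\iff G_*x\in A\qquad(x\in Q\setminus C_+).$$
By the saddle inequalities, $A$ misses $\{t\le-t_0\}$ and contains a neighbourhood of $C_+$ in $C$.

Let $c:[0,1]\to Q$ run along the axis from the face $t=-t_1$ to the first point of $A$. Inductively, $z_k=G_*^kc(1)$ is defined, belongs to $A$, and is the limit of the points $G_*^kc(r)\notin A$ as $r\uparrow1$. These properties force $|t(z_k)|<t_0$, which allows the induction to continue. In particular, points of $\operatorname{int}C$ within $\eta$ of $z_k$ lie in $\operatorname{int}Q$.

*Step 2: a return near $A$ but outside $A$.* We find a point $z\in A$ and a continuum
$$\Gamma\subset B(z,\eta)\cap(\operatorname{int}Q\setminus A)$$
such that every neighbourhood of $\Gamma$ contains both ends of a $G_*$-orbit segment of positive length in $\operatorname{int}Q$.

Suppose first that, for some $r<1$, all the sets $G_*^kc[r,1]$ have diameter $\le\eta$. Let $x$ be an $\omega$-limit point of $c(r)$. It is within $\eta$ of a limit point $z\in A$ of $(z_k)$, and it lies in $\operatorname{int}Q$. It is not in $A$, since otherwise $c(r)$ would be. Take $\Gamma=\{x\}$.

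Otherwise, for each $r_0<1$ close to $1$, there is a first $k\ge1$ with $\operatorname{diam}G_*^kc[r_0,1]>\eta$. This $k$ tends to infinity as $r_0\to1$. Choose $r_0<r_1<r_2<1$ with
$$\operatorname{diam}G_*^kc[r_1,1]=\eta,\qquad\operatorname{diam}G_*^kc[r_1,r_2]\ge3\kappa .$$
By (8), $G_*^kc(r)\in P$ for some $r\in[r_1,r_2]$. We thus obtain pairs $(k,r)$, with $k\to\infty$ and $r\uparrow1$, such that $G_*^kc(r)\in P$ and $\operatorname{diam}G_*^jc[r,1]\le\eta$ for all $j\le k$.

Since $P$ is finite, two such pairs $(k,r)$ and $(l,r')$, with $k<l$ and $r<r'$, give the same point of $P$. Take $\Gamma=G_*^kc[r,r']$ and $z=z_k$. The orbit segment from $G_*^kc(r')$ to $G_*^lc(r')=G_*^kc(r)$ begins and ends in $\Gamma$, as required.

*Step 3: closing the return.* Choose a connected open set $O$ with $\Gamma\subset O\subset B(z,2\eta)\cap\operatorname{int}Q$, and $\sigma\in(0,\eta)$, such that $G_*$ has no $2\sigma$-escape from $O$.

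For large $n$, the map $G'=s_n\psi^{-1}G$ is within $\sigma$ of $G_*$ and has an orbit segment in $\operatorname{int}Q$ from $O$ to $O$. Stop this segment at its first return to $O$, and choose $u\in\mathcal G(O)$ sending its end to its starting point $x$. Then
$$g'=us_n\psi^{-1}g$$
has the periodic point $x\in O$, whose orbit under $(g')^p|_Q=uG'$ lies in $\operatorname{int}Q$. For small $\varepsilon$, the map $g'$ is in $\mathcal O$ and as close to $g$ as we wish. The least period of $x$ is a multiple of $p$.

Every $\tilde g$ close enough to $g'$ satisfies (T1). To see this, put $\tilde G=\tilde g^p|_Q$. If $\tilde Gy\notin O$, then the nearby point $uG'y$ is outside the compact set $\operatorname{supp}u\subset O$. So $uG'y=G'y$, and $d(\tilde Gy,G_*y)\le2\sigma$. A $0$-escape for $\tilde G$, started at its last visit to $O$, would therefore be a $2\sigma$-escape for $G_*$ from $O$. No such escape exists.

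By Lemma 9(a) and (b), applied at $x$, there are nonempty open sets of maps $\tilde g$ arbitrarily near $g'$, each map having a full orbit that closely follows the periodic orbit of $x$. These maps satisfy (T2).

Finally, $z$ is within $2\eta$ of every point of $O$, and we may assume $d(\tilde G,G_*)\le6\eta$. An $\eta$-escape from $z$ for $G_*$ is then a $\delta$-escape for $\tilde G$. This gives (T3). ∎

**Proof of Theorem 2.** By Lemmas 10 and 11, the maps $g$ whose inverse has s-limit shadowing form a meagre subset of each $\mathcal O$. By Lemma 9(c) and second countability, countably many sets $\mathcal O$ have dense open union. So these maps form a meagre subset of $\mathcal G$. Since inversion is a homeomorphism of $\mathcal G$, the theorem follows. ∎
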